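\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N_0}
\newcommand{\KK}{\mathbb K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\wt}{wt}

\title[Skew-linear maps over split bases]{The Dynamical Mordell--Lang Conjecture for Skew-Linear Maps over Split Bases}
\author{Claude}
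\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study rational maps $(y,u)\mapsto(\beta(y),A(y)u)$ over $\CC$, where $\beta$ is a split endomorphism of $(\PP^1)^g$ with factors of degree at least two and $A$ is any matrix of rational functions. We prove the dynamical Mordell--Lang conjecture for these maps when the factors that share a degree are power or Chebyshev maps. This gives a Skolem--Mahler--Lech theorem for Mahler-type recurrences in any number of variables. Assuming Vojta's height inequality, we also allow any number of factors that are not postcritically finite. The matrix may degenerate along any hypersurface. We bound the degree of the linear relations that hold at infinitely many times, and use this bound to eliminate the base coordinates one by one.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and Outline of the Method}

\section{Introduction}

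Let $F$ be a rational self-map of a complex variety, let $x$ be a point whose orbit is defined, and let $V$ be a closed subvariety. The dynamical Mordell--Lang conjecture \cite{GT} asserts that $\{n\in\NN:F^n(x)\in V\}$ is a finite union of arithmetic progressions, where single integers count as progressions. We call such sets \emph{eventually periodic}.

Mishra \cite{Mishra} recently proved the conjecture for endomorphisms of products of curves, and for relatively \'etale systems over them. This article treats linear fiber maps that are allowed to degenerate.

\begin{definition}
Let $\varphi_1,\dots,\varphi_g\in\CC(z)$ have degrees $d_i\ge2$, and let $\beta=(\varphi_1,\dots,\varphi_g)$ act on $B=(\PP^1)^g$. A \emph{skew-linear map over $\beta$} is a rational map
\[
F:B\times\mathbb A^r\dashrightarrow B\times\mathbb A^r,\qquad F(y,u)=(\beta(y),A(y)u),
\]
where $A$ is an $r\times r$ matrix over $\CC(B)$. We say that $F$ \emph{satisfies dynamical Mordell--Lang} if $\{n:F^n(a,u)\in V\}$ is eventually periodic for every closed $V$ and every $(a,u)$ such that $A$ is regular at all the points $\beta^n(a)$.
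\end{definition}

We call a rational function \emph{toric} if it is conjugate to $z^{\pm d}$ or to $\pm T_d$, where $T_d$ is the Chebyshev polynomial. Our first result is unconditional.

\begin{theorem}[Skew-linear maps over split bases]\label{thm:main}
Suppose that $\varphi_i$ and $\varphi_j$ are toric whenever $i\ne j$ and $d_i=d_j$. Then every skew-linear map over $\beta$ satisfies dynamical Mordell--Lang.
\end{theorem}

Thus the base may consist of arbitrary rational maps of distinct degrees, or it may be $(y_1^d,\dots,y_g^d)$. There is no condition on $g$, $r$, $A$ or $V$.

For other repeated degrees we use Vojta's conjecture \cite{Vojta} for rational points and the empty divisor. A proof of Vojta's conjecture was announced this month \cite{OAI}. We have not verified it, so we keep the statement as a hypothesis.

\begin{hypothesis}[Vojta's inequality]\label{hyp}
Let $X$ be a smooth projective variety over a number field $K$, let $H$ be ample, and let $\varepsilon>0$. Then $h_{K_X}\le\varepsilon h_H+O(1)$ on the points of $X(K)$ outside a proper closed subset.
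\end{hypothesis}

\begin{theorem}[Repeated degrees]\label{thm:vojta}
Assume Hypothesis \ref{hyp}. Suppose that $\varphi_i$ and $\varphi_j$ are toric whenever $i\neq j$, $d_i=d_j$, and both maps are postcritically finite. Then every skew-linear map over $\beta$ satisfies dynamical Mordell--Lang.
\end{theorem}

\begin{corollary}[Recurrences with dynamical coefficients]\label{cor}
Assume the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:vojta}. Let $c_0,\dots,c_{r-1}\in\CC(B)$ be regular along the orbit of $a\in B(\CC)$. If
\[
x_{n+r}=\sum_{j=0}^{r-1}c_j(\beta^n(a))\,x_{n+j}\qquad(n\ge0),
\]
then $\{n:x_n=0\}$ is eventually periodic. In particular, this holds unconditionally when the coefficients are rational functions of $\alpha_1^{d^n},\dots,\alpha_g^{d^n}$, with $\alpha_i\in\CC$ and $d\geq2$.
\end{corollary}

\subsection{Motivation}

For constant $c_j$, Corollary \ref{cor} is the Skolem--Mahler--Lech theorem \cite{Lech}. Its proof uses a prime at which the recurrence is invertible. When the coefficients vary, the orbit of $a$ modulo that prime must avoid the hypersurface on which $A$ degenerates.

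On a curve this hypersurface is a finite set. In higher dimension no method is known for avoiding it, and the random model of \cite{BGHKST} suggests that suitable primes become very scarce as the dimension grows. Skew-linear maps are the simplest systems with this difficulty. Over power maps they are also the functional equations of Mahler's method in transcendence theory \cite{Nishioka}.

\subsection{Relation to Earlier Work}

Bell, Ghioca and Tucker proved the conjecture for \'etale endomorphisms \cite{BGT10}. They also showed that every return set is eventually periodic up to a set of Banach density zero \cite{BGT15}. Xie proved the conjecture for polynomial endomorphisms of the plane \cite{Xie}.

The closest predecessor of our results is the theorem of Ghioca and Xie \cite{GX} on skew-linear maps over a single rational function of degree at least two. This is the case $g=1$ of Theorem \ref{thm:main}. Wibmer \cite{Wibmer} relates such statements to difference Galois theory, whose language of sequence germs and fundamental matrices we use.

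For the base alone, Xie and Yang \cite{XY} treated distinct degrees by comparing the growth of heights. Our separation of the coordinates by growth rate follows theirs. The general split case is due to Mishra \cite{Mishra} and, independently, Zhang \cite{Zhang}. Mishra's relative theorem applies to a skew-linear map only if $A$ is regular and invertible on all of $B$, which forces $A$ to be constant.

Our results fall short of the general conjecture, and they use Mishra's theorem rather than contain it. The fibers must be linear. Two non-toric postcritically finite factors of equal degree are not covered, even under Hypothesis \ref{hyp}. Factors of degree one are excluded too: for $\varphi(z)=z+1$, Corollary \ref{cor} would solve the open problem of Rubel on zeros of holonomic sequences \cite{BBY}.

\section{An Outline of the Approach}

\subsection{Notation and terminology}

Let $k\subseteq\CC$ be a field. Let $\cS$ be the ring of $k$-valued sequences, with two sequences identified if they eventually agree. The shift $\sigma$ is an automorphism of $\cS$.

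Let $L\subseteq\cS$ be a field containing $k$, with $\sigma L\subseteq L$. A sequence is \emph{$L$-recursive} if it lies in a finite-dimensional $\sigma$-stable $L$-subspace of $\cS$. Equivalently, its shifts are linearly dependent over $L$. These sequences form a ring.

Put $y_i(n)=\varphi_i^n(a_i)$. The orbit $y$ is \emph{generic} if each proper closed subset of $B$ contains $y(n)$ for only finitely many $n$. In that case
\[
L=k(y_1,\dots,y_g)\qquad\text{and}\qquad L'=k(y_2,\dots,y_g)
\]
are $\sigma$-stable subfields of $\cS$. For a nonzero $w\in L^R$, let $\deg w$ be the degree of the morphism $\PP^1_{L'}\to\PP^{R-1}_{L'}$ that it defines. The degree of a subspace of $L^r$ is the degree of its Pl\"ucker vector, and the zero subspace has degree $0$.

Ultrafilters on $\NN$ are always nonprincipal. A property holds \emph{along} $\cU$ if it holds on a set belonging to $\cU$. We write $\cU_j$ for the image of $\cU$ under $n\mapsto n-j$.

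\subsection{The degree bound}

Let $k=K$ be a number field and let $y$ be generic. Suppose that $u\in\cS^r$ satisfies $\sigma u=Au$ with $A\in\GL_r(L)$. Put
\[
N(\cU)=\{\ell\in L^r:\ \ell u=0\text{ along }\cU\},
\]
where $\ell$ is a row vector. The following theorem is our main arithmetic input.

\begin{theorem}[Degree bound]\label{thm:degree}
Suppose that $d:=d_1=\max_id_i$ and that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $d_i<d$ for all $i\ge2$.
\item Every $\varphi_i$ of degree $d$ equals $z^d$.
\item $\varphi_1$ is not postcritically finite, and Hypothesis \ref{hyp} holds.
\end{enumerate}
Then, for every ultrafilter $\cU$, the numbers $\deg N(\cU_j)$, $j\ge0$, are bounded.
\end{theorem}

The reason is that $u(n)$ has height $O(d^n)$, which is too small for it to satisfy relations of large degree. Section \ref{sec:uncond} proves this from the product formula in case (a) and from the Subspace Theorem in case (b). Section \ref{sec:vojta} treats case (c) by combining Vojta's inequality with bend and break.

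\subsection{Descent and the passage to \texorpdfstring{$\CC$}{C}}

A relation at time $n$ pulls back to a relation at time $n-j$, and one expects the latter to have degree of order $d^j$. Section \ref{sec:descent} shows that bounded degree forces the relation to be governed by a recurrence over $L'$. Induction on $g$ then leads to the Skolem--Mahler--Lech theorem.

In Section \ref{sec:complex} we expand a complex system in a power series around an algebraic one. We then show that the same progressions work for all the coefficients.

\part{Degree Bounds and Results over the Algebraic Numbers}

\section{Reduction to Generic Orbits}\label{sec:reduction}

A ring of sequences on $\NN$ is \emph{rigid} on an infinite progression $P$ if each of its elements either vanishes identically on $P$ or has finitely many zeros on $P$.

\begin{lemma}\label{lem:rigid}
Let $\cR$ be a Noetherian $\sigma$-stable ring of sequences, all of which have eventually periodic zero sets. Then all large integers are covered by finitely many progressions on which $\cR$ is rigid.
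\end{lemma}

\begin{proof}
Choose an infinite progression $P$ such that the ideal of elements vanishing on $P$ is maximal among ideals of this form. An element with infinitely many zeros on $P$ vanishes on an infinite subprogression. By maximality it vanishes on $P$. So $\cR$ is rigid on $P$, and by $\sigma$-stability it is rigid on $P+j$ for every $j\ge0$.
\end{proof}

Call $\beta$ \emph{admissible} if it satisfies the hypotheses of Theorem \ref{thm:main} or of Theorem \ref{thm:vojta} with ``toric'' replaced by ``equal to $z^{d_i}$''. Admissibility is preserved by iteration and by deleting factors. Consider the following assertion.
\begin{itemize}[leftmargin=3.5em]
\item[$(\mathrm Z_k)$] For every generic orbit over $k$ of an admissible $\beta$, every $L$-recursive sequence has an eventually periodic zero set.
\end{itemize}

\begin{lemma}\label{lem:reduction}
Let $k=\Qb$ or $k=\CC$. Then $(\mathrm Z_k)$ implies Theorems \ref{thm:main} and \ref{thm:vojta} for data defined over $k$.
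\end{lemma}

\begin{proof}
We may replace $F$ by an iterate and the starting point by a later point of its orbit. After passing to $F^2$, each toric factor satisfies $\varphi_i\circ\pi_i=\pi_i\circ z^{d_i}$ for some $\pi_i$ of degree $1$ or $2$. Pull the data back by the $\pi_i$, so that $\beta$ becomes admissible. Choose coordinates in which the orbit avoids $\infty$. For a power map this requires at most an inversion.

Let $\cO$ be the ring of sequences $f_1(y(n))/f_2(y(n))$, where $f_1,f_2$ are polynomials and $f_2$ has no zero on the orbit. It is Noetherian and $\sigma$-stable. Its elements have eventually periodic zero sets, because the conjecture holds for $\beta$ \cite[Theorem 1.3]{Mishra}. By Lemma \ref{lem:rigid}, we may assume that $\cO$ is rigid on $\NN$. Its fraction field $E$ then embeds in $\cS$.

A maximal algebraically independent set of the $y_i$ is a generic orbit of an admissible map. It generates a subfield $L$ with $[E:L]<\infty$. The equations of $V$, evaluated along the orbit of $F$, are $E$-recursive and hence $L$-recursive. The return set is the intersection of their zero sets.
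\end{proof}

\section{Unconditional Degree Bounds}\label{sec:uncond}

We keep the notation of Theorem \ref{thm:degree}. Normalize the absolute values of $K$ so that the height of a tuple $x$ is $h(x)=\sum_v\log^+\|x\|_v$, with $\|\cdot\|_v$ the maximum norm.

Each $a_i$ has an infinite orbit. By \cite{CS}, $h(y_i(n))=\hat h_id_i^n+O(1)$ with $\hat h_i>0$. The recurrence gives $h(u(n+1))\le h(u(n))+O(d^n)$. So there is a constant $C_0$ such that
\begin{equation}\label{eq:growth}
h(u(n))\le C_0d^n\qquad\text{for all large }n.
\end{equation}

Fix an ultrafilter $\cU$, and let $\KK$ be the corresponding ultrapower of $K$. It is a field and a quotient of $\cS$, and it contains $L$. Put $N=N(\cU)$, $D=\deg N$ and $p=r-\dim N$. In cases (a) and (b) we bound $D$ independently of $\cU$. We may assume that $D>0$, and then $p\geq1$.

For a finite interval $I\subset\mathbb Z$, let $Q_I\subseteq\KK$ be the $L'$-span of the elements $y_1^ju_i$ with $j\in I$ and $1\le i\le r$. Its dimension depends only on $a=|I|$, and we denote it by $f(a)$.

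The space $N$ is the generic fiber of a subbundle $\mathcal N\subseteq\cO_{\PP^1_{L'}}^{\,r}$ of degree $-D$. The relations among the generators of $Q_{[0,a)}$ form the space $H^0(\mathcal N(a-1))$. By Riemann--Roch,
\begin{equation}\label{eq:hilbert}
f(a)=pa+D\qquad\text{for all large }a.
\end{equation}

\subsection{One factor of largest degree}

\begin{proof}[Proof of Theorem \ref{thm:degree}\textup{(a)}]
Put $e=\lceil D/p\rceil$ and take $a$ large. The spaces $Q_{(-a,0]}$ and $Q_{[e,e+a)}$ have dimension $pa+D$. Both lie in $Q_{(-a,e+a)}$, which has dimension $p(2a+e-1)+D$. Since $D>p(e-1)$, they share a nonzero element $x$.

Let $c$ be the tuple of all coefficients in the two expansions of $x$. These lie in $L'$, so $h(c(n))=o(d^n)$. Use the first expansion when $|y_1(n)|_v\ge1$ and the second otherwise. Along $\cU$ we obtain, for every place $v$,
\[
|x(n)|_v\le\epsilon_v\,\|c(n)\|_v\,\|u(n)\|_v\,\min(1,|y_1(n)|_v)^e,
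\]
where the constants $\epsilon_v$ equal $1$ at the finite places. The product formula gives $e\,h(y_1(n))\le h(u(n))+o(d^n)$. Hence $D\le pe\le rC_0/\hat h_1$.
\end{proof}

\subsection{Power maps}

We choose a basis of monomials at each place and compare total weights. This device comes from the gcd bounds of Corvaja--Zannier \cite{CZ} and Levin \cite{Levin}, and from the Hilbert weights of Evertse--Ferretti \cite{EF}.

We use the Subspace Theorem in the following form \cite[Theorem 7.2.2]{BG}. Let $S$ be a finite set of places of $K$. For $v\in S$, let $\lambda_{v,1},\dots,\lambda_{v,m}$ be independent linear forms on $K^m$. Given $\varepsilon>0$, every $X\in K^m$ outside finitely many proper subspaces satisfies
\begin{equation}\label{eq:subspace}
\sum_{v\in S}\sum_{j=1}^m\log|\lambda_{v,j}(X)|_v+m\sum_{v\notin S}\log\|X\|_v\ge-\varepsilon h(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:degree}\textup{(b)}]
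Number the factors so that $y_i(n)=a_i^{d^n}$ for $i\le s$ and $d_i<d$ for $i>s$. Let $S$ be a finite set of places, including the infinite ones, such that $a_1,\dots,a_s$ are $S$-units. For every place put
\[
\omega_v=(\log|a_1|_v,\dots,\log|a_s|_v,0,\dots,0)\in\mathbb R^g.
\]
Then $\sum_{v\in S}\omega_v=0$. Genericity makes $a_1,\dots,a_s$ multiplicatively independent. The logarithmic image of the $S$-units is discrete, so the $\omega_v$ span $\mathbb R^s\times\{0\}$. Therefore there is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
\sum_{v\in S}\min(0,\langle\xi,\omega_v\rangle)=-\frac12\sum_{v\in S}|\langle\xi,\omega_v\rangle|\le-\kappa|\xi_1|\qquad(\xi\in\mathbb R^g).
\end{equation}

\emph{Step 1: two bases of different weights.}
Let $Q\subseteq\KK$ be the $K$-span of the elements $y^\gamma u_i$ with integer exponents $\gamma\in[0,a)\times[0,b)^{g-1}$. Let $f_b(a)$ be its dimension. Then
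\begin{equation}\label{eq:box}
\lim_{b\to\infty}f_b(a)/b^{g-1}=f(a).
\end{equation}
Indeed, choose an $L'$-basis of $Q_{[0,a)}$ among its generators. The multiples of this basis by monomials in $y_2,\dots,y_g$ are independent over $K$, which gives the lower bound. After clearing one denominator, every generator is a combination of the basis with fixed coefficients in $K[y_2,\dots,y_g]$, which gives the upper bound.

Extract a basis $\mathcal B_-$ of $Q$ from the $y^\gamma u_i$ by taking them greedily in order of increasing $\gamma_1$. Extract a basis $\mathcal B_+$ in order of decreasing $\gamma_1$. The number of basis elements with $\gamma_1\ge j$ is $f_b(a)-f_b(j)$ for $\mathcal B_-$, and $f_b(a-j)$ for $\mathcal B_+$.

Let $\wt\mathcal B$ be the sum of the exponents $\gamma$ in a basis $\mathcal B$, and put $\xi=\wt\mathcal B_+-\wt\mathcal B_-$. Summing over $j$ gives
\begin{equation}\label{eq:xi}
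\xi_1=\sum_{j=1}^{a-1}\bigl(2f_b(j)-f_b(a)\bigr).
\end{equation}

\emph{Step 2: the Subspace Theorem.}
Put $m=f_b(a)$, and let $X(n)\in K^m$ list the values of the elements of $\mathcal B_-$. These elements are independent over $K$ in $\KK$. So $X(n)$ avoids any given finite union of proper subspaces along $\cU$. Also $h(X(n))=O(d^n)$.

For $v\in S$, choose $\mathcal B_v\in\{\mathcal B_-,\mathcal B_+\}$ minimizing $\langle\wt\mathcal B_v,\omega_v\rangle$. Along $\cU$, the elements of $\mathcal B_v$ are fixed independent linear forms in $X(n)$. At every place we have
\[
\log|y(n)^\gamma u_i(n)|_v\le d^n\langle\gamma,\omega_v\rangle+\log^+\|u(n)\|_v+b\sum_{l>s}\log^+|y_l(n)|_v.
\]
Insert this in \eqref{eq:subspace}, divide by $d^n$, take the limit along $\cU$, and let $\varepsilon\to0$. By \eqref{eq:growth} and \eqref{eq:kappa},
\[
0\le\sum_{v\in S}\langle\wt\mathcal B_v,\omega_v\rangle+mC_0\le-\kappa\xi_1+f_b(a)C_0.
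\]

Now divide by $b^{g-1}$ and let $b\to\infty$. By \eqref{eq:hilbert}, \eqref{eq:box} and \eqref{eq:xi}, we get $\kappa(Da+O(1))\le(pa+D)C_0$ for large $a$. Letting $a\to\infty$ gives $D\le rC_0/\kappa$.
\end{proof}

\section{Degree Bounds from Vojta's Inequality}\label{sec:vojta}

In this section we are in case (c). Enlarge $K$ so that $\varphi_1$ has a critical point $c\in\PP^1(K)$ with infinite orbit. This does not change the degrees in question.

\subsection{Limit heights}

For $x\in\KK$ put $\hh(x)=\lim_\cU h(x(n))/d^n$. Let $E\subseteq\KK$ be generated over $K$ by finitely many elements with $\hh<\infty$, and let $X$ be a smooth projective model of $E$. The inclusion $E\subseteq\KK$ is represented by points $x_n\in X(K)$ that avoid any given proper closed subset along $\cU$.

For a divisor $G$ on $X$, put $\hh_G=\lim_\cU h_G(x_n)/d^n$. This number is finite, additive in $G$, invariant under linear equivalence, and compatible with pullback. It is nonnegative on effective divisors, and hence on pseudo-effective $\mathbb Q$-divisors. Hypothesis \ref{hyp} gives
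\begin{equation}\label{eq:V}
\hh_{K_X}\le0.
\end{equation}

For $x\in\cS$, let $x^{(j)}\in\KK$ be the class of the sequence $n\mapsto x(n-j)$. Then $\varphi_i^j(y_i^{(j)})=y_i$. Moreover $\hh(y_i^{(j)})\le\hat h_id^{-j}$, with equality for $i=1$.

\begin{lemma}[Heights of derivatives]\label{lem:derivative}
Let $t_1,\dots,t_m$ be a transcendence basis of $E/K$, and let $\phi\in E$. Then
\[
\hh(\partial\phi/\partial t_i)\le2\hh(\phi)+2\sum_j\hh(t_j).
\]
\end{lemma}

\begin{proof}
We may assume that $\phi\notin K$. Choose $X$ so that $\phi$ and the $t_j$ are morphisms to $\PP^1$. The derivative is the ratio of two forms: $dt_1\wedge\dots\wedge dt_m$ with $t_i$ replaced by $\phi$, and $dt_1\wedge\dots\wedge dt_m$ itself. Both are sections of $G=K_X+2\phi^*\infty+2\sum_jt_j^*\infty$. So their ratio has $\hh\le\hh_G$, and \eqref{eq:V} applies.
\end{proof}

Let $Z\subseteq\KK$ be a finite extension of $L$. For $\phi\in Z$, let $\deg_1\phi$ be its degree as a function on the curve over $\overline{L'}$ with function field $Z\overline{L'}$. The next lemma is a gcd bound. Silverman \cite{Silverman} derived bounds of this kind from Vojta's inequality on blowups.

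\begin{lemma}[Height controls degree]\label{lem:lower}
Suppose that $Z/L$ is unramified over the divisor $y_1=\varphi_1(c)$. Then every $\phi\in Z$ satisfies
\[
\hh(\phi)\ge\frac{\hat h_1}{2gd}\,\deg_1\phi.
\]
\end{lemma}

\begin{proof}
We may assume that $\delta=\deg_1\phi>0$. Fix $j\ge1$. Let $X$ be a smooth projective model of $Z(y_2^{(j)},\dots,y_g^{(j)})$. Let $\pi:\widetilde X\to X$ be a smooth projective model of the extension obtained by adjoining $y_1^{(1)}$. Choose them so that $\phi$, $y_1$ and the adjoined elements are morphisms to $\PP^1$.

Write the fiber $y_1^{(1)}=c$ of $\widetilde X$ as $\Gamma+\Gamma'$. Here $\Gamma$ consists of the components on which $y_2^{(j)},\dots,y_g^{(j)}$ remain algebraically independent.

\emph{Step 1: $\hh_{\Gamma'}=0$.}
For $l\ge j$, adjoin $y_1^{(l)},\dots,y_g^{(l)}$ to $K(\widetilde X)$. Choose a smooth projective model $X_l$ of this field, with morphisms $\rho:X_l\to\widetilde X$ and $y^{(l)}:X_l\to B$. Let $R_l$ be the ramification divisor of $y^{(l)}$. By \eqref{eq:V},
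\[
\hh_{R_l}\le2\sum_i\hh(y_i^{(l)})=O(d^{-l}).
\]

Let $G$ be a geometric component of $\rho^*\Gamma'$. It occurs with some multiplicity $\mu$ in a fiber $y_1^{(l)}=c'$, where $\varphi_1^{l-1}(c')=c$. Use local coordinates on the factors of $B$. The form $dy_2^{(l)}\wedge\dots\wedge dy_g^{(l)}$ restricts to zero on $G$. So its product with $dy_1^{(l)}$ vanishes along $G$ to order at least $\mu$.

On the other hand, the multiplicity of $G$ in $\rho^*\Gamma'$ is at most $\mu$ times the local degree of $\varphi_1^{l-1}$ at $c'$. Since $c$ is not periodic, the orbit from $c'$ to $c$ repeats no point. That local degree is therefore at most the product $e_0$ of the local degrees of $\varphi_1$ at its critical points. Thus $\rho^*\Gamma'\le e_0R_l$. Letting $l\to\infty$ gives $\hh_{\Gamma'}=0$.

\emph{Step 2: the canonical class has negative height.}
The hypothesis on $Z$ is preserved by base change. Hence $\Gamma$ is reduced, and each of its components maps onto a reduced component of the fiber $y_1=\varphi_1(c)$ of $X$. Since $c$ is critical, $\pi$ is ramified along $\Gamma$. So $K_{\widetilde X}-\pi^*K_X-\Gamma$ is effective. By \eqref{eq:V} and Step 1,
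\begin{equation}\label{eq:negative}
-\hh_{K_X}\ge\hh_\Gamma=\hh(y_1^{(1)})=\hat h_1/d.
\end{equation}

\emph{Step 3: bend and break.}
Consider the nef divisor $M=\phi^*\infty+\delta\sum_{i\ge2}(y_i^{(j)})^*\infty$ on $X$. Every irreducible curve through a general point of $X$ has $M$-degree at least $\delta$. Indeed, either some $y_i^{(j)}$ with $i\ge2$ is nonconstant on it, or it is a component of a general fiber of $X\to(\PP^1)^{g-1}$ and $\phi$ has degree $\delta$ on it.

We claim that $K_X+(2g/\delta)M$ is pseudo-effective. Otherwise it is negative on the curves $C$ of a covering family \cite[Theorem 0.2]{BDPP}, and then $K_X\cdot C<0$. By the theorem of Miyaoka and Mori (\cite{MM}, \cite[Theorem II.5.8]{Kollar}), every point of $C$ lies on a rational curve of $M$-degree at most
\[
2g\,\frac{M\cdot C}{-K_X\cdot C}<\delta.
\]
This contradicts the preceding paragraph.

The claim and \eqref{eq:negative} give $\hat h_1/d\le(2g/\delta)\hh(\phi)+O(d^{-j})$. Let $j\to\infty$.
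\end{proof}

\subsection{Proof of Theorem \ref{thm:degree}(c)}

Let $E(\cU)=L(u_1,\dots,u_r)\subseteq\KK$, and let $Z(\cU)$ be the algebraic closure of $L$ in $E(\cU)$. Suppose first that $Z=Z(\cU)$ satisfies the hypothesis of Lemma \ref{lem:lower}. We bound $\deg N(\cU)$ by a constant independent of $\cU$.

Extend $y_1,\dots,y_g$ to a transcendence basis of $E(\cU)$ using some of the $u_i$. Let $\partial_1,\dots,\partial_m$ be the partial derivatives in the added variables. Their common field of constants is $Z$.

Let $W$ be the $E(\cU)$-span of all the vectors $\partial^\gamma u$. It is already spanned by those with $|\gamma|<r$. Since $W$ is stable under the $\partial_i$, its reduced echelon basis $b_1,\dots,b_e$ is killed by them, and so has entries in $Z$.

These entries are ratios of minors formed from the $\partial^\gamma u$ with $|\gamma|<r$. By \eqref{eq:growth} and Lemma \ref{lem:derivative}, their values of $\hh$ are bounded. By Lemma \ref{lem:lower}, their values of $\deg_1$ are at most a constant $C_1$ independent of $\cU$.

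Let $h_1$ be the Weil height on $\overline L$ attached to the function field $L/L'$. It is Galois invariant, and $h_1(\phi)\le\deg_1\phi$ for $\phi\in Z$. A vector $\ell\in L^r$ annihilates $u$ in $\KK$ exactly when it annihilates $b_1,\dots,b_e$. Hence $N(\cU)^\perp\otimes\overline L$ has a basis consisting of at most $r$ Galois conjugates of the $b_i$. Each of these has height at most $rC_1$. A subspace and its annihilator have the same Pl\"ucker coordinates up to sign, so $\deg N(\cU)\le r^2C_1$.

It remains to check that $Z(\cU_j)$ satisfies the hypothesis of Lemma \ref{lem:lower} for all large $j$. The rule $x\mapsto x^{(j)}$ identifies the ultrapower for $\cU_j$ with $\KK$. Since $A$ is invertible, it carries $E(\cU_j)$ to $E(\cU)(y^{(j)})$. Since $E(\cU)/Z(\cU)$ is a regular extension, it carries $Z(\cU_j)$ to $Z(\cU)(y^{(j)})$.

It therefore suffices that $Z(\cU)/L$ be unramified over $y_1=\varphi_1^{j+1}(c)$. This holds for all large $j$, because the points $\varphi_1^{j+1}(c)$ are distinct. \qed

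\section{Descent and the Algebraic Case}\label{sec:descent}

The next lemma is purely algebraic.

\begin{lemma}[Descent]\label{lem:descent}
Let $T\in\GL_R(L)$, and put $\tau w=\sigma(w)T$ for $w\in L^R$. Suppose that $w\ne0$ and that $\deg\tau^jw\le D$ for all $j\ge0$. Then there are $q\ge1$ and $c\in L^\times$ such that, with $\theta=c^{-1}\tau^q$, the vectors $\theta^jw$, $j\ge0$, are linearly dependent over $L'$.
\end{lemma}

\begin{proof}
The map $\tau$ preserves linear independence over $L$. Take $q$ minimal such that $\tau^qw=\sum_{i<q}c_i\tau^iw$ with $c_i\in L$. Then $c:=c_0$ is nonzero, because $\tau w,\dots,\tau^qw$ are independent.

Write $\tau^jw=C_jw_j$, where $C_j\in L^\times$ and the entries of $w_j$ lie in $L'[y_1]$ and have degree at most $D$. Applying $\tau^j$ to the relation gives
\[
C_{j+q}w_{j+q}=\sum_{i<q}\sigma^j(c_i)\,C_{j+i}\,w_{j+i}.
\]
The vectors $w_j,\dots,w_{j+q-1}$ are independent. By Cramer's rule, $\psi_j=C_{j+q}/(\sigma^j(c)C_j)$ is a ratio of polynomials in $y_1$ of degree at most $qD$. Induction gives
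\[
\theta^jw=C_0\,\psi_0\psi_q\cdots\psi_{q(j-1)}\,w_{qj}.
\]
So, after multiplication by one element of $L^\times$, the vectors $\theta^jw,\dots,\theta^{j+R}w$ are polynomial in $y_1$ of degree at most $D'=(Rq+1)D$.

Apply $\theta^j$ to a nontrivial $L$-linear relation among $w,\dots,\theta^Rw$. This shows that $\theta^jw,\dots,\theta^{j+R}w$ are dependent over the field $L_j=L'(\varphi_1^{qj}(y_1))$. Choose $j$ with $[L:L_j]=d_1^{qj}>D'$. Then $1,y_1,\dots,y_1^{D'}$ are independent over $L_j$, so the relation holds coefficient by coefficient. The coefficients lie in $L'$, and hence the vectors are dependent over $L'$.
\end{proof}

\begin{theorem}\label{thm:algebraic}
The assertion $(\mathrm Z_{\Qb})$ holds.
\end{theorem}

\begin{proof}
We use induction on $g$. The case $g=0$ is the Skolem--Mahler--Lech theorem. For $g\ge1$, admissibility lets us number the factors so that one of the cases of Theorem \ref{thm:degree} applies.

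Let $x$ be $L$-recursive, and let $\cU$ be an ultrafilter along which $x$ vanishes. It suffices to show that $x$ vanishes on an infinite progression belonging to $\cU$. Indeed, suppose that the zero set of $x$ is not eventually periodic. Removing finitely many progressions contained in it always leaves an infinite set. So some ultrafilter contains the zero set and none of those progressions.

\emph{Step 1: the space of relations.}
Let $M\ni x$ be finite-dimensional over $L$ and $\sigma$-stable. The spaces $L\sigma^jM$ decrease. After shifting $x$ and $\cU$, we may assume that $M=L\sigma M\neq0$. A basis $u$ of $M$ then satisfies $\sigma u=Au$ with $A$ invertible, and all the data are defined over a number field $K$.

Put $\tau\ell=\sigma(\ell)A$. Then $\sigma(\ell u)=(\tau\ell)u$, so $\tau N(\cU_j)\subseteq N(\cU_{j+1})$. The dimensions of the $N(\cU_j)$ are therefore nondecreasing. After another shift they are all equal to some $m$. If $m=0$, then $x=0$.

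Otherwise, let $\ell_1,\dots,\ell_m$ be a basis of $N(\cU)$, and put $w=\ell_1\wedge\dots\wedge\ell_m$. Then $\tau^jw$ is a Pl\"ucker vector of $N(\cU_j)$. Theorem \ref{thm:degree} and Lemma \ref{lem:descent} give $q$, $c$, $\theta$ and a nontrivial relation
\begin{equation}\label{eq:relation}
\sum_j\alpha_j\theta^jw=0,\qquad\alpha_j\in L'.
\end{equation}

\emph{Step 2: a recurrence over $L'$.}
Complete $U_1=u$ to solutions $U_1,\dots,U_r$ of $\sigma U=AU$ whose values form a basis of $K^r$ for all large $n$. For such $n$, the $m\times r$ matrix $(\ell_iU_j)(n)$ has rank $m$. Its first column therefore vanishes exactly when all the maximal minors containing that column vanish.

These minors are the sequences $x_I=\langle w,U_I\rangle$, where $U_I=\bigwedge_{j\in I}U_j$, $|I|=m$ and $1\in I$. Choose a unit $\Pi\in\cS$ with $\sigma^q\Pi=c\Pi$. Then
\[
\sigma^{qj}(x_I/\Pi)=\langle\theta^jw,U_I\rangle/\Pi.
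\]
By \eqref{eq:relation}, each $x_I/\Pi$ is $L'$-recursive. By induction its zero set is eventually periodic.

It follows that the common zero set of $\ell_1u,\dots,\ell_mu$ is eventually periodic. It belongs to $\cU$, so it contains an infinite progression belonging to $\cU$. Since $x$ is an $L$-linear combination of the $\ell_iu$, it vanishes on a tail of that progression.
\end{proof}

\part{Specialization and Results over the Complex Numbers}

\section{The Passage to \texorpdfstring{$\CC$}{C}}\label{sec:complex}

\subsection{Specializing the base}

We use two more results of Mishra, both about finitely many rational maps of degree at least two with finitely many marked points of infinite orbit.
\begin{itemize}
\item In a family over a geometrically integral variety over a number field, all the marked points keep infinite orbits at some algebraic parameter \cite[Lemma 8.1]{Mishra}.
\item Over a number field, there is a positive-density set of primes modulo which all the marked orbits eventually avoid the critical points \cite[Theorem 6.1]{Mishra}.
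\end{itemize}

\begin{lemma}\label{lem:specialize}
Let $y$ be a generic orbit over $\CC$, and let $\Delta\subset B$ be a hypersurface. Spread out $\beta$, its critical points, $y(0)$ and $\Delta$, without a drop in degree, over a smooth geometrically integral variety $S$ over a number field. Then there is $s_0\in S(\Qb)$ such that $y(n;s_0)\notin\Delta_{s_0}$ for all large $n$, and such that each factor that is not postcritically finite remains so at $s_0$.
\end{lemma}

\begin{proof}
Mark the points $a_i$. Also mark one critical point of infinite orbit for each factor that has one. Choose an algebraic parameter $s_1$ at which all the marked orbits are infinite.

Next choose a prime modulo which these orbits eventually avoid the critical points. Discarding a set of density zero, we may assume that its completion is $\mathbb Q_p$ with $p$ odd, and that $S$, $s_1$, the maps and their critical divisors have good reduction. Let $\Omega\subseteq S(\mathbb Z_p)$ be the residue disk of $s_1$.

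For all $s\in\Omega$ the reduced orbits are the same, and the reduced maps are eventually \'etale along them. We apply Poonen's interpolation theorem \cite{Poonen} as in the proof of \cite[Lemma 7.3]{Mishra}. It gives $n_0$ and $q$ such that every marked orbit, at the times $j+qn$ with $j\ge n_0$ fixed, is a $p$-adic analytic function of $n\in\mathbb Z_p$.

These integers do not depend on $s\in\Omega$. For $n_0$ take a time after which the reduced orbits are periodic, and for $q$ take $p(p-1)$ times their common period. Enlarge $n_0$ so that the original orbit satisfies $y(j)\notin\Delta$ for $j\ge n_0$.

Now require that $y(j;s)\notin\Delta_s$ for $n_0\le j<n_0+q$. Require also that each marked orbit take different values at the times $n_0$ and $n_0+q$. These conditions define a nonempty Zariski open subset of $S$. By Hensel's lemma the algebraic points of $\Omega$ are Zariski dense, so one of them, $s_0$, satisfies the conditions. A nonzero analytic function on $\mathbb Z_p$ has finitely many zeros, and both assertions follow.
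\end{proof}

\subsection{Adjoining sums}

Specialization can create new zeros, so we will keep all the Taylor coefficients at $s_0$. The following lemma shows that they need no new progressions. Its first half is the usual argument for adjoining an indefinite sum to a difference field, as in \cite{Karr}.

\begin{lemma}\label{lem:sum}
Let $\cR$ be a $\sigma$-stable $\Qb$-algebra of $\Qb$-valued sequences that is rigid on $P$. Let $z$ be a $\Qb$-valued sequence with $\sigma z-z\in\cR$. If all elements of $\cR[z]$ have eventually periodic zero sets, then $\cR[z]$ is rigid on $P$.
\end{lemma}

\begin{proof}
Restrict to $P$ and replace $\sigma$ by a power, so that $P=\NN$. Then $\cR$ is a domain, and its fraction field $E$ embeds in $\cS$. Put $b=\sigma z-z$.

There is nothing to prove unless $f(z)$ has infinitely many zeros for some nonzero $f\in\cR[T]$. In that case $f(z)$ vanishes on a progression $P'$ of some difference $m\geq1$. Choose $f=\sum f_iT^i$ of least degree $e\ge1$ with $f(z)=0$ on $P'$.

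The polynomial $(\sigma^mf)(T+\sigma^mz-z)$ has the same property and the same degree, so it is proportional to $f$. Comparing coefficients shows that $\zeta=-f_{e-1}/(ef_e)\in E$ satisfies $\sigma^m\zeta-\zeta=\sigma^mz-z$. Hence $\eta=\sigma\zeta-\zeta-b$ satisfies $\sum_{i<m}\sigma^i\eta=0$, and so is periodic. A periodic element of the field $E$ is constant, so $\eta=0$. After adding a constant to $\zeta$, we have $\zeta(n)=z(n)$ for all large $n$.

The nonzero ideal $\mathfrak d=\{c\in\cR:c\zeta\in\cR\}$ is $\sigma$-stable. If its elements had a common zero at $n$, they would have one at every later time. This contradicts rigidity. So for every $n\ge0$ we can define $\zeta(n)=(c\zeta)(n)/c(n)$, using any $c\in\mathfrak d$ with $c(n)\ne0$.

The identity $(\sigma c)\zeta=\sigma(c\zeta)-(\sigma c)b$ shows that $\zeta(n+1)-\zeta(n)=b(n)$ for all $n$. Thus $\zeta(n)=z(n)$ for all $n\ge0$. Now take any $f\in\cR[T]$. If $f(\zeta)=0$ in $E$, then $f(z)$ vanishes identically. Otherwise $f(z)$ has finitely many zeros.
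\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:vojta}}

By Lemma \ref{lem:reduction} and Theorem \ref{thm:algebraic}, both theorems hold over $\Qb$. It remains to prove $(\mathrm Z_\CC)$.

Let $x\ne0$ be $L$-recursive. After a shift, $x$ is the first coordinate of a vector $u$ with $\sigma u=Au$ and $A\in\GL_r(L)$. Let $\Delta$ be a hypersurface containing the divisors $y_i=\infty$, the critical locus of $\beta$, and the poles of $A$ and $A^{-1}$. Spread out all these data, and choose $s_0$ by Lemma \ref{lem:specialize}. The map $\beta_{s_0}$ is admissible. After another shift, $y(n;s_0)\notin\Delta_{s_0}$ for all $n\ge0$.

\emph{Step 1: Taylor expansion.}
Send a system of local parameters at $s_0$ to algebraically independent elements of $t\Qb[[t]]$. This embeds $\Qb(S)$ in $\Qb((t))$, and setting $t=0$ is evaluation at $s_0$. The embedding does not change the zero set of $x$. After scaling $u$ by a power of $t$, we have
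\[
y(n)=\sum_{j\ge0}y^{[j]}(n)t^j,\qquad u(n)=\sum_{j\ge0}u^{[j]}(n)t^j,
\]
with algebraic coefficients.

Let $\cO$ be the ring attached to the orbit $y^{[0]}$ in the proof of Lemma \ref{lem:reduction}. Let $J(n)$ and $A_0(n)$ be the values of $D\beta_{s_0}$ and $A_{s_0}$ at $y^{[0]}(n)$. These matrices are invertible over $\cO$. For $j\ge1$, Taylor's formula gives
\[
\sigma y^{[j]}=Jy^{[j]}+p_j,\qquad\sigma u^{[j]}=A_0u^{[j]}+q_j.
\]
Here $p_j$ is a polynomial over $\cO$ in the $y^{[i]}$ with $i<j$. Similarly, $q_j$ is a polynomial over $\cO$ in the $y^{[i]}$ with $i\le j$ and the $u^{[i]}$ with $i<j$.

\emph{Step 2: a tower of sums.}
Put $\Phi(n)=J(n-1)\cdots J(0)$ and $\Psi(n)=A_0(n-1)\cdots A_0(0)$. Let $\cR_0$ be the $\cO$-algebra generated by the entries of $\Phi^{\pm1}$ and $\Psi^{\pm1}$. It is Noetherian and $\sigma$-stable, and it contains the entries of $u^{[0]}$.

Adjoin successively the entries of
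\[
\Phi^{-1}y^{[1]},\quad\Psi^{-1}u^{[1]},\quad\Phi^{-1}y^{[2]},\quad\Psi^{-1}u^{[2]},\quad\dots
\]
By Step 1, each new element $z$ has $\sigma z-z$ in the preceding ring. Let $\cR$ be the union of these rings.

Every element of $\cR$ lies in a finitely generated $\sigma$-stable $\cO$-module. Indeed, this holds for the generators of $\cR_0$. It is preserved by sums and products, and it passes from $\sigma z-z$ to $z$. So every element of $\cR$ is a coordinate of an orbit of a skew-linear map over $\beta_{s_0}$, defined over $\Qb$. Its zero set is therefore eventually periodic.

\emph{Step 3: conclusion.}
By Lemma \ref{lem:rigid}, all large integers are covered by finitely many progressions $P$ on which $\cR_0$ is rigid. By Lemma \ref{lem:sum} and induction, $\cR$ is rigid on the same progressions.

All the Taylor coefficients of $x$ lie in $\cR$. If they all vanish on $P$, then so does $x$. Otherwise one of them has finitely many zeros on $P$, and then so does $x$. Hence the zero set of $x$ is eventually periodic. \qed

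\subsection{Proof of Corollary \ref{cor}}

Let $A$ be the companion matrix of the recurrence. Apply the relevant theorem to the orbit of $(a,(x_0,\dots,x_{r-1}))$ and the subvariety $u_1=0$. \qed

\end{document}
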